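\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gt}{\widetilde{g}_4}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\qs}[2]{\Big(\frac{#1}{#2}\Big)_4}
\newcommand{\js}[2]{\Big(\frac{#1}{#2}\Big)_2}
\newcommand{\Mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

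\begin{document}

\title{Quartic Gauss sums over primes without theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of David, Dunn, Hamieh and Lin for sums of
quartic Gauss sums over primes, with a better dependence on the angular frequency.
The Type-I estimate comes from unfolding the square of a finite sum. It requires
neither the functional equation of Kubota's Dirichlet series nor any information
about the quartic theta function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and statement of results}
The argument of a Gauss sum of order at least three varies irregularly with the
prime modulus, and the study of its distribution goes back to Kummer.
Equidistribution was proved by Heath-Brown and Patterson \cite{HBP} in the cubic
case, and by Patterson \cite{Pat} for every fixed order. For the sum of normalised
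cubic Gauss sums over primes of norm at most $X$, Heath-Brown \cite{HB} obtained
the bound $O(X^{5/6+\varepsilon})$. Dunn and Radziwi{\l}{\l} \cite{DR} proved an
asymptotic formula of Patterson's conjectured shape on the Generalised Riemann
Hypothesis, and an unconditional proof has been announced in \cite{OAI}.

In the quartic case, David, Dunn, Hamieh and Lin \cite{DDHL} lowered Patterson's
exponent $19/20$ to $5/6$ for smoothed sums. Their argument uses the meromorphic
continuation and functional equation of metaplectic Eisenstein series at $24$
cusps, Suzuki's theorem \cite{Suz} on the coefficients of the quartic theta
function, and a Voronoi formula with level structure. Our aim is to prove their
theorem without any of these tools.

Put $\lambda:=1+i$, $N(c):=|c|^2$ and $\check e(z):=e^{2\pi i(z+\overline z)}$.
For $\nu,c\in\Z[i]$ with $c\equiv1\md{\lambda^3}$, set
\begin{equation*}
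\gt(\nu,c):=\frac{1}{|c|}\sum_{d\md c}\qs dc\check e\Big(\frac{\nu d}{c}\Big),
\qquad \gt(c):=\gt(1,c),
\end{equation*}
with the quartic residue symbol of \S\ref{gausssec}. As usual,
$\Lambda(c)=\log N(\pi)$ if $c$ is a positive power of a Gaussian prime $\pi$,
and $\Lambda(c)=0$ otherwise.

\begin{theorem}\label{mainthm}
Fix $\varepsilon>0$ and a smooth function $R:(0,\infty)\to\CC$ supported in
$[1,2]$. Uniformly for $X\ge2$, $\ell\in\Z$ and $\beta\in\{1,1+\lambda^3\}$,
\begin{equation*}
\sum_{\substack{c\in\Z[i]\\ c\equiv\beta\md4}}
\gt(c)\Big(\frac{\overline c}{|c|}\Big)^{\ell}\Lambda(c)R\Big(\frac{N(c)}{X}\Big)
\ll_{\varepsilon,R}X^{5/6+\varepsilon}+X^{1/2+\varepsilon}|\ell|.
\end{equation*}
\end{theorem}

This contains \cite[Theorem~1.1]{DDHL}, where the second term is
$X^{3/4+\varepsilon}|\ell|^{3/2+\varepsilon}$. The range in which one has the
bound $X^{5/6+\varepsilon}$ grows from $|\ell|\le X^{1/18}$ to $|\ell|\le X^{1/3}$.

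We quote four results: biquadratic reciprocity with its supplements, the classical
formula for the square of a quartic Gauss sum, the finiteness of the volume of
$\SL_2(\Z[i])\backslash\SL_2(\CC)$, and the quadratic large sieve over $\Q(i)$.
All four are also inputs to \cite{DDHL}. No result proved in that paper is assumed.

\subsection{Overall strategy of the paper}\label{overall}
As in \cite{HB,DDHL}, Vaughan's identity produces Type-I sums of level $X^{1/3}$
together with Type-II sums. We bound the latter by $X^{5/6+\varepsilon}$ in the
same way as \cite[\S7]{DDHL}. The difficulty lies in the Type-I sums. Up to
congruence and coprimality conditions, these are
\begin{equation}\label{sketch1}
\sum_{N(a)\le X^{1/3}}\Big|\sum_{b}\gt(a^2,b)
\Big(\frac{\overline b}{|b|}\Big)^{\ell}R\Big(\frac{N(ab)}{X}\Big)\Big|.
\end{equation}
Our treatment of them rests on three observations.

First, one may assume that $\ell\ne0$. At a split prime we have
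$\gt(\pi)^2=-\pi/|\pi|$, so the prime sum with $\ell=0$ is essentially minus the
conjugate of the prime sum with $\ell=1$. This symmetry was noticed by
J.~S.~Farland, and is used in \cite[Remark~1.3]{DDHL} to correct a conjecture.
We apply it \emph{before} Vaughan's identity. The Dirichlet series behind
\eqref{sketch1} can have a pole to the right of the critical line only when
$\ell=0$, so its residue, which is a coefficient of the theta function, never
appears.

Second, one can afford to forget that the shift $a^2$ is a square. It is enough to
know that, for $\ell\neq0$ and a smooth weight $V$,
\begin{equation}\label{sketch2}
\sum_{N(\nu)\le M}\Big|\sum_{c}\gt(\nu,c)\Big(\frac{\overline c}{|c|}\Big)^{\ell}
V\Big(\frac{N(c)}{B}\Big)\Big|^2\ll(M+\ell^2)B.
\end{equation}
By Cauchy--Schwarz and positivity, this bounds \eqref{sketch1} by
$X^{1/2+\varepsilon}(X^{1/3}+|\ell|)$. For fixed $\ell$ that is weaker than the
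Type-I bound $X^{3/4+\varepsilon}$ of \cite{DDHL}, but it matches the Type-II bound.

Third, \eqref{sketch2} has a direct proof, which we give in \S\ref{eissec}. The
inner sums are Fourier coefficients of a finite sum
\begin{equation*}
E_F(g)=\sum_{c,d}\qs dc F\big((c,d)g\big),\qquad g\in\SL_2(\CC).
\end{equation*}
When $|E_F|^2$ is integrated over a fundamental domain, each cross term unfolds to
an integral that a change of variable multiplies by $e^{-2i\ell\theta}$, with
$\theta$ arbitrary. For $\ell\ne0$, only the diagonal survives.

The techniques in this third step have a long history. The transformation law of
$E_F$ is due to Kubota \cite{Kub}. Unfolding over lattice vectors and pairs of
lattice vectors goes back to Siegel \cite{Sie}, Rogers \cite{Rog} and Schmidt
\cite{Sch}; for $L^2$-bounds on incomplete Eisenstein series for $\SL_2(\CC)$, see
Kelmer and Mohammadi \cite{KM}. The vanishing of the cross terms is an elementary
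form of the familiar fact that the scattering operator exchanges $\ell$ and
$-\ell$. Bounding Fourier coefficients by Bessel's inequality is the classical
method of Hardy and Hecke, and our use of a concentrated test function with a
Sobolev inequality is in the spirit of Bernstein--Reznikov \cite{BR} and
Venkatesh \cite{Ven}.

The closest result to \eqref{sketch2} that we know is the Lindel\"of-on-average
bound of de Faveri, Dunn and Hoffstein \cite{dFDH}, obtained by applying a
regularised Rankin--Selberg method to the continued Eisenstein series. David,
Devin, Fazzari and Waxman \cite{DDFW} prove a Lindel\"of-on-average bound over
square shifts by the quadratic large sieve, and apply it to Type-I sums. We use
neither result.

\section{Conventions}
A Gaussian integer is \emph{primary} if it is $\equiv1\md{\lambda^3}$. Every ideal
prime to $\lambda$ has exactly one primary generator, so primary elements factor
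uniquely into primary primes. The letters $a,b,c,m,\beta$ denote primary elements,
and all primes $\pi$ and all factorisations of primary elements are taken to be
primary. The primary classes modulo $4$ are $1$ and $1+\lambda^3$. They form a
group of order two, so $ab\equiv\beta\md4$ is equivalent to $b\equiv a\beta\md4$.
We write $\mu$ for the M\"obius function and $\omega(a)$ for the number of primes
dividing $a$.

We abbreviate
\begin{equation*}
\xi(z):=(\overline z/|z|)^{\ell},\qquad z\in\CC^{\times}.
\end{equation*}
Integrals over $\CC$ and $\CC^2$ are taken with respect to Lebesgue measure. We put
$\sigma:=\Re(s)$ and $\widehat R(s):=\int_0^\infty R(t)t^{s-1}dt$. This transform
is entire and decays faster than any power of $|s|$ in vertical strips. The value
of $\varepsilon>0$ is small and may change from line to line. Implied constants may
depend on $\varepsilon$ and $R$, but never on $\ell$.

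\section{Quartic Gauss sums}\label{gausssec}
For a prime $\pi$, the symbol $(\frac d\pi)_4$ is the element of
$\{0,\pm1,\pm i\}$ congruent to $d^{(N(\pi)-1)/4}$ modulo $\pi$. It is extended
multiplicatively to primary denominators, with $(\frac d1)_4=1$, and its square is
the quadratic symbol $(\frac{\cdot}{\cdot})_2$. Biquadratic reciprocity and its
supplements (see \cite[Chap.~9]{IR} and \cite[Chap.~6]{Lem}) say that
\begin{equation}\label{recip}
\qs ab=(-1)^{C(a,b)}\qs ba,\qquad C(a,b):=\frac{N(a)-1}{4}\cdot\frac{N(b)-1}{4},
\end{equation}
and that, for primary $c=x+iy$ with $x,y\in\Z$,
\begin{equation}\label{supp}
\qs ic=i^{(1-x)/2},\qquad \qs{\lambda}{c}=i^{(x-y-y^2-1)/4}.
\end{equation}
The sign in \eqref{recip} depends only on $a$ and $b$ modulo $4$, and is $+1$ when
$a\equiv1\md4$. The symbols in \eqref{supp} depend only on $c$ modulo $16$. It
follows that
\begin{equation}\label{period}
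\qs{d}{c+nd}=\qs dc\qquad\text{for all }d\in\Z[i]\text{ and }n\in16\Z[i].
\end{equation}
Indeed, this is trivial if $d=0$. Otherwise write $d=i^j\lambda^ka$, and apply
\eqref{supp} to the first two factors and \eqref{recip} to the third.

A change of variable gives
$\gt(r\nu,c)=\overline{(\frac rc)_4}\,\gt(\nu,c)$ when $(r,c)=1$. When $(a,b)=1$,
the Chinese remainder theorem gives
$\gt(\nu,ab)=(\frac ab)_4(\frac ba)_4\,\gt(\nu,a)\gt(\nu,b)$. By \eqref{recip} we
therefore have, for $(a,b)=1$,
\begin{equation}\label{twist}
\gt(\nu,ab)=(-1)^{C(a,b)}\js ab\gt(\nu,a)\gt(\nu,b)
=(-1)^{C(a,b)}\gt(\nu,a)\gt(\nu a^2,b).
\end{equation}

Suppose that $\pi^j$ exactly divides $\nu$, where $j\in\{0,2\}$. For $k\ge1$ we have
\begin{equation}\label{local}
|\gt(\nu,\pi^k)|=
\begin{cases}
N(\pi)^{j/2}&\text{if }k=j+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $k\le j$, the additive character in the sum is trivial and the multiplicative
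one is not. If $k>j+1$, the substitution $d\mapsto d+\pi^{k-j-1}h$ multiplies the
sum by $\check e(\nu h/\pi^{j+1})$, which differs from $1$ for some $h\in\Z[i]$. If
$k=j+1$, the unnormalised sum is $N(\pi)^j$ times a Gauss sum over the field
$\Z[i]/(\pi)$ in which both characters are non-trivial. This proves \eqref{local}.
Combining \eqref{twist} and \eqref{local}, we get
\begin{equation}\label{size}
|\gt(c)|=\mu^2(c).
\end{equation}

The next lemma is classical. We derive it in our normalisation.

\begin{lemma}\label{squarelem}
If $N(\pi)=p$ is a rational prime, then $\gt(\pi)^2=-\pi/|\pi|$.
\end{lemma}

\begin{proof}
Write $\pi=x+iy$, so that $x$ is odd and $p=x^2+y^2\equiv1\md4$. Let
$\tau:=\sum_{d=0}^{p-1}(\frac d\pi)_4\,\check e(\frac{d}{2p})$ be the usual Gauss
sum over $\Z/p\Z$. By \cite[Proposition~9.10.1]{IR},
\begin{equation*}
\tau^2=-(-1)^{(p-1)/4}\sqrt p\,\pi.
\end{equation*}
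The integers $0,\dots,p-1$ represent the classes modulo $\pi$, and
$\check e(d/\pi)=\check e(\frac{2xd}{2p})$ for $d\in\Z$. Hence
$\sqrt p\,\gt(\pi)=\overline{(\frac{2x}{\pi})_4}\,\tau$. The square of
$(\frac{2x}{\pi})_4$ is the Legendre symbol $(\frac{2x}{p})$. This equals
$(-1)^{(p-1)/4}$, because $(\frac2p)=(-1)^{(p-1)/4}$ and
$(\frac xp)=(\frac{p}{|x|})=(\frac{y^2}{|x|})=1$. Thus
$p\,\gt(\pi)^2=-\sqrt p\,\pi$.
\end{proof}

\section{Incomplete Eisenstein series}\label{eissec}
In this section we prove \eqref{sketch2}. Fix $\beta\in\{1,1+\lambda^3\}$.

\subsection{The Kubota multiplier}
The group $G:=\SL_2(\CC)$ acts on row vectors in $\CC^2$ from the right. Let
\begin{align*}
\Gamma&:=\{\gamma\in\SL_2(\Z[i]):\gamma\equiv I\md{16}\},\\
\mathcal P&:=\{(c,d)\in\Z[i]^2: c\equiv\beta\md4,\ c\text{ and }d\text{ coprime}\}.
\end{align*}
Then $\Gamma$ preserves $\mathcal P$. For $v=(c,d)\in\mathcal P$, put
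$\chi(v):=(\frac dc)_4$. The following is a form of Kubota's theorem \cite{Kub},
and we include the proof.

\begin{lemma}\label{kubota}
For $v\in\mathcal P$ and $\gamma=\mat pqrt\in\Gamma$, we have
$\chi(v\gamma)=\chi(v)(\frac qp)_4$.
\end{lemma}

\begin{proof}
Write $v=(c,d)$ and $v\gamma=(c',d')=(cp+dr,cq+dt)$. If $d=0$, then $c=1$ and there
is nothing to prove, so let $d\ne0$. Replacing $\gamma$ by $\gamma\mat10n1$, with
$n\in16\Z[i]$, replaces $p$ by $p+nq$ and $c'$ by $c'+nd'$, and fixes $q$ and $d'$.
By \eqref{period}, neither side of the claim changes. Since $p$ is coprime to
$16q$, we may in this way arrange that $p$ is coprime to $d$: take $n$ to be $16$
times the product of the primes that divide $d$ but not $p$.

Now $pd'-qc'=d$. Using \eqref{recip} in the first step and \eqref{period} in the
last, we find that
\begin{equation*}
\qs{dr}{p}\qs{d'}{c'}=\qs{p}{c'}\qs{d'}{c'}=\qs{d}{c'}=\qs dc\qs dp.
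\end{equation*}
Cancel $(\frac dp)_4\neq0$. The claim follows, since $qr\equiv-1\md p$ gives
$(\frac qp)_4(\frac rp)_4=(\frac{-1}p)_4=1$.
\end{proof}

\subsection{An isometry}
Fix a Haar measure $dg$ on $G$. The quotient $\Gamma\backslash G$ has finite volume
\cite[Chap.~7]{EGM}. For $F\in C_c^\infty(\CC^2\setminus\{0\})$ and $g\in G$, define
the finite sum
\begin{equation*}
E_F(g):=\sum_{v\in\mathcal P}\chi(v)F(vg).
\end{equation*}
By Lemma \ref{kubota}, $|E_F|$ is a function on $\Gamma\backslash G$. We say that
$F$ has \emph{frequency} $\ell$ if $F(e^{i\theta}v)=e^{-i\ell\theta}F(v)$ for all
$v$ and all real $\theta$.

\begin{lemma}\label{isometry}
There is a constant $C_\beta$ such that, for every $\ell\ne0$ and every $F$ of
frequency $\ell$,
\begin{equation*}
\int_{\Gamma\backslash G}|E_F(g)|^2\,dg=C_\beta\int_{\CC^2}|F(v)|^2\,dv.
\end{equation*}
\end{lemma}

\begin{proof}
Distinct $v,w\in\mathcal P$ are linearly independent, since they are primitive and
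have primary first entries. Hence $|\det(vg-wg,wg)|=|\det(v,w)|\ge1$. The points of
$\mathcal Pg$ in the ball of radius $\rho$ about the origin are therefore
$\rho^{-1}$-separated, and their number is bounded independently of $g$. All the
sums and integrals below thus converge absolutely.

We expand $|E_F|^2$ as a sum over pairs $(v,w)$, and begin with the diagonal. The map
\begin{equation*}
f\longmapsto\int_{\Gamma\backslash G}\sum_{v\in\mathcal P}f(vg)\,dg
\end{equation*}
is a positive $G$-invariant functional on $C_c(\CC^2\setminus\{0\})$. The action of
$G$ on $\CC^2\setminus\{0\}$ is transitive and preserves Lebesgue measure. By
uniqueness of invariant measures, the functional is $C_\beta\int f$ for some
constant $C_\beta$. Taking $f=|F|^2$ gives the right side of the lemma.

The group $\Gamma$ acts freely on pairs with $v\ne w$, and
$\chi(v)\overline{\chi(w)}$ is constant on each orbit by Lemma \ref{kubota}. After
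unfolding, the orbit of $(v,w)$ contributes
\begin{equation*}
\chi(v)\overline{\chi(w)}\int_GF(vg)\overline{F(wg)}\,dg.
\end{equation*}
For each real $\theta$ there is $h\in G$ with $vh=e^{i\theta}v$ and
$wh=e^{-i\theta}w$. The substitution $g\mapsto hg$ shows that the integral equals
$e^{-2i\ell\theta}$ times itself. As $\ell\ne0$, it vanishes.
\end{proof}

\subsection{A mean square estimate}
For $\nu\in\Z[i]$ and a weight $V$, put
\begin{equation*}
S(\nu,B;V):=\sum_{c\equiv\beta\md4}\gt(\nu,c)\xi(c)V\Big(\frac{N(c)}{B}\Big).
\end{equation*}

\begin{prop}\label{meansquare}
Let $\ell\ne0$ and $M,B\ge1$. Let $V$ be smooth and supported in $[1/2,2]$, with
$|V^{(j)}|\le1$ for $0\le j\le3$. Then, with an absolute implied constant,
\begin{equation*}
\sum_{\substack{\nu\in\Z[i]\\N(\nu)\le M}}|S(\nu,B;V)|^2\ll(M+\ell^2)B.
\end{equation*}
\end{prop}

\begin{proof}
By enlarging $M$, we may assume that $M\ge\ell^2$. Fix a smooth radial function
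$\kappa\ge0$ on $\CC$, of integral $1$ and supported in $|z|\le1/12$. Its Fourier
transform $K(u):=\int_\CC\kappa(z)\check e(-uz)\,dz$ satisfies $|K(u)|\ge1/2$ for
$|u|\le1$. For a function $\Psi$ on $\CC^2$ supported away from $x=0$, write
\begin{equation*}
(T\Psi)(x,y):=\xi(x)\Psi\big(x/\sqrt B,\ y\sqrt{M/B}\big).
\end{equation*}
Our test function is
\begin{equation*}
F:=T\Phi,\qquad\text{where}\qquad\Phi(x,y):=|x|^{-1}V(|x|^2)\kappa(y/x).
\end{equation*}
It has frequency $\ell$. The function $\Phi$ is supported where
$1/2\le|x|^2\le2$ and $|y|\le1$, so the support of $F$ has volume $O(B^2/M)$.

\smallskip
\emph{Step 1: Fourier coefficients.} With $n(z):=\mat1z01$, the function
\begin{equation*}
E_F(n(z))=\sqrt B\sum_{c\equiv\beta\md4}\frac{\xi(c)}{|c|}V\Big(\frac{N(c)}B\Big)
\sum_{d\in\Z[i]}\qs dc\kappa\Big(\sqrt M\Big(z+\frac dc\Big)\Big)
\end{equation*}
is $\Z[i]$-periodic. Let $Q\subset\CC$ be the unit square. Splitting $d$ into
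classes modulo $c$, we get
\begin{equation*}
\int_QE_F(n(z))\check e(-\nu z)\,dz
=\frac{\sqrt B}{M}K\Big(\frac{\nu}{\sqrt M}\Big)S(\nu,B;V),\qquad\nu\in\Z[i].
\end{equation*}
Bessel's inequality now gives
\begin{equation}\label{bessel}
\sum_{N(\nu)\le M}|S(\nu,B;V)|^2\le\frac{4M^2}{B}\int_Q|E_F(n(z))|^2\,dz.
\end{equation}

\smallskip
\emph{Step 2: thickening.} The four real directions in $G$ transverse to $n(z)$ are
given by the one-parameter subgroups
\begin{gather*}
h_0(t):=\Mat{e^{it}}00{e^{-it}},\qquad h_1(t):=\Mat{e^{t}}00{e^{-t}},\\
h_2(t):=\Mat10t1,\qquad h_3(t):=\Mat10{it}1.
\end{gather*}
Since $\Phi$ depends only on $|x|$ and $|y|$, we have
$|E_F(gh_0(t))|=|E_F(g)|$. For $j=1,2,3$, put
$D_jf(v):=\frac{d}{dt}f(vh_j(t))|_{t=0}$. These operators preserve frequency, and
\begin{equation*}
\frac{d}{dt}E_f(gh_j(t))=E_{D_jf}(gh_j(t)).
\end{equation*}
We average over $h_0$, and then apply the inequality
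$|\varphi(0)|^2\le2\int_0^1(|\varphi|^2+|\varphi'|^2)$ along $h_1$, $h_2$ and $h_3$
in turn. The result is
\begin{equation}\label{sobolev}
|E_F(n(z))|^2\le8\sum_D\int_{[0,1]^4}
\big|E_{DF}\big(n(z)h_0(t_0)h_1(t_1)h_2(t_2)h_3(t_3)\big)\big|^2\,d\mathbf t,
\end{equation}
where $D$ runs over the eight operators $D_3^{k_3}D_2^{k_2}D_1^{k_1}$ with
$k_j\in\{0,1\}$.

The matrix in \eqref{sobolev} is $n(z)\mat{\alpha}00{1/\alpha}\mat10u1$, with
$\alpha=e^{t_1+it_0}$ and $u=t_2+it_3$. The parameters $(z,\alpha,u)$ are smooth
coordinates on the open subset of $G$ where the lower right entry is non-zero. So
$Q\times[0,1]^4$ parametrises a fixed compact set $\Omega\subset G$, on which
$dz\,d\mathbf t\ll dg$. Each fibre of $\Omega\to\Gamma\backslash G$ has at most
$\#(\Gamma\cap\Omega\Omega^{-1})=O(1)$ points. Integrating \eqref{sobolev} over $Q$
and applying Lemma \ref{isometry}, we obtain
\begin{equation}\label{thick}
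\int_Q|E_F(n(z))|^2\,dz\ll\sum_D\int_{\Gamma\backslash G}|E_{DF}(g)|^2\,dg
\ll\sum_D\int_{\CC^2}|DF(v)|^2\,dv.
\end{equation}

\smallskip
\emph{Step 3: derivatives.} Since $\xi(x)=\exp(-i\ell\Im\log x)$, the chain rule gives
\begin{align*}
D_1T\Psi&=T(D_1\Psi),\\
D_2T\Psi&=M^{-1/2}\,T\big(D_2\Psi-i\ell\Im(y/x)\Psi\big),\\
D_3T\Psi&=M^{-1/2}\,T\big(D_3\Psi-i\ell\Re(y/x)\Psi\big).
\end{align*}
Recall that $1\le|\ell|\le M^{1/2}$. Thus $DF=T(D'\Phi)$, where $D'$ is a
differential operator of order at most $3$ whose coefficients are $O(1)$ on the
support of $\Phi$. Hence $DF\ll1$, and the right side of \eqref{thick} is
$O(B^2/M)$. Inserting this in \eqref{bessel} gives the bound $O(MB)$.
\end{proof}

\subsection{Dirichlet series}
For $\nu\in\Z[i]$ and $\sigma>3/2$, let
\begin{equation}\label{psidef}
\psi_\beta(s,\nu):=\sum_{c\equiv\beta\md4}\frac{\gt(\nu,c)\xi(c)}{N(c)^s}.
\end{equation}
The trivial bound $|\gt(\nu,c)|\le|c|$ gives absolute convergence. The subscript is
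read modulo $4$.

\begin{corollary}\label{psicor}
Let $\ell\ne0$. Then $\psi_\beta(s,\nu)$ continues holomorphically to $\sigma>1/2$.
For $M\ge1$ and $1/2+\varepsilon\le\sigma\le2$, we have
\begin{equation*}
\sum_{N(\nu)\le M}|\psi_\beta(s,\nu)|^2\ll_\varepsilon(M+\ell^2)|s|^6.
\end{equation*}
\end{corollary}

\begin{proof}
Fix a smooth $V$ supported in $[1/2,2]$ with $\sum_{j\ge0}V(t/2^j)=1$ for $t\ge1$,
and put $V_s(t):=t^{-s}V(t)$. For $\sigma>3/2$,
\begin{equation*}
\psi_\beta(s,\nu)=\sum_{j\ge0}2^{-js}S(\nu,2^j;V_s),
\end{equation*}
and each term is entire in $s$. When $1/2\le\sigma\le2$, the derivatives of $V_s$ of
order at most $3$ are $O(|s|^3)$. By Proposition \ref{meansquare}, the $j$th term,
viewed as a vector indexed by the $\nu$ with $N(\nu)\le M$, has Euclidean norm
$\ll2^{j(1/2-\sigma)}(M+\ell^2)^{1/2}|s|^3$. Summing over $j$ gives both locally
uniform convergence for $\sigma>1/2$ and the stated bound.
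\end{proof}

\section{The quadratic large sieve over \texorpdfstring{$\Q(i)$}{Q(i)}}
The following extension of Heath-Brown's inequality \cite{HB1} is due to Onodera
\cite[Theorem~1]{On}; see also Goldmakher and Louvel \cite[Corollary~1.2]{GL}. It
is used only for the Type-II sums.

\begin{theorem}\label{sieve}
For $A,B\ge1$, $\varepsilon>0$ and any complex numbers $\rho_a$,
\begin{equation*}
\sum_{N(b)\le B}\mu^2(b)\Big|\sum_{N(a)\le A}\mu^2(a)\rho_a\js ab\Big|^2
\ll_\varepsilon(AB)^\varepsilon(A+B)\sum_{N(a)\le A}\mu^2(a)|\rho_a|^2,
\end{equation*}
where $a$ and $b$ run over primary elements.
\end{theorem}

\section{Preliminary reductions and Vaughan's identity}
Let $H_\beta(X,\ell;R)$ denote the sum in Theorem \ref{mainthm}. We first dispose of
the frequency $\ell=0$, by means of Farland's observation.

\begin{lemma}\label{zerolem}
For $X\ge2$,
\begin{equation*}
H_\beta(X,0;R)=-\overline{H_\beta(X,1;\overline R)}+O_R(X^{1/2}\log X).
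\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{size}, only primes contribute to either sum. There are $O(X^{1/2})$ inert
primes of norm at most $2X$. For every other prime, \eqref{size} and Lemma
\ref{squarelem} show that $-\gt(\pi)$ is the complex conjugate of
$\gt(\pi)\overline\pi/|\pi|$.
\end{proof}

Now fix $X$, $\ell$ and $\beta$, and put
\begin{equation*}
W_R(c):=\mathbf 1_{c\equiv\beta\md4}\cdot\gt(c)\xi(c)R\big(N(c)/X\big).
\end{equation*}
The Type-I and Type-II sums are
\begin{align*}
\Sigma_{\mathrm I}(A;R)&:=\sum_{N(a)\le A}\Big|\sum_bW_R(ab)\Big|,\\
\Sigma_{\mathrm{II}}(Y;R)&:=\sup_{|\rho_a|,|\phi_b|\le1}
\Big|\sum_{N(a),N(b)\le Y}\rho_a\phi_bW_R(ab)\Big|.
\end{align*}

\begin{lemma}\label{vaughan}
Let $R_1(t):=R(t)\log t$. For $X\ge2$,
\begin{equation*}
H_\beta(X,\ell;R)\ll_\varepsilon X^\varepsilon\Big(\Sigma_{\mathrm I}(X^{1/3};R)
+\Sigma_{\mathrm I}(X^{1/3};R_1)+\Sigma_{\mathrm{II}}(2X^{2/3};R)\Big).
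\end{equation*}
\end{lemma}

\begin{proof}
Let $*$ denote Dirichlet convolution on primary elements, and let the subscripts
$\le$ and $>$ denote restriction to norms $\le X^{1/3}$ and $>X^{1/3}$. From
$\Lambda_>=\mu*1*\Lambda_>$ and $1*\Lambda=\log N$ we obtain Vaughan's identity
\cite{Vau},
\begin{equation*}
\Lambda=\Lambda_\le+\mu_\le*\log N-(\mu_\le*\Lambda_\le)*1+\Lambda_>*(\mu_>*1).
\end{equation*}
Sum this against $W_R(c)$, which is supported on $X\le N(c)\le2X$. The first term
contributes nothing. In each of the others, write $c=ab$ according to the outer
convolution. The coefficients of $a$ and $b$ are $O(X^\varepsilon)$ by the divisor
bound.

In the second term, the identity $\log N(b)=\log(X/N(a))+\log(N(ab)/X)$ leads to the
two Type-I sums. The part of the third term with $N(a)\le X^{1/3}$ is also of
Type-I. In the rest of the third term we have $X^{1/3}<N(a)\le X^{2/3}$, and in the
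fourth we have $N(a),N(b)>X^{1/3}$. In both cases $N(a),N(b)\le2X^{2/3}$, so these
are Type-II sums.
\end{proof}

\section{Type-II estimates}
The argument here is that of \cite[Proposition~7.1]{DDHL}.

\begin{prop}\label{type2}
For $\ell\in\Z$, $X\ge2$ and $Y\ge1$, we have
$\Sigma_{\mathrm{II}}(Y;R)\ll_{\varepsilon,R}X^{1/2+\varepsilon}Y^{1/2}$.
\end{prop}

\begin{proof}
Split the sum into $O(\log^2X)$ pieces in which $a$ and $b$ lie in fixed classes
modulo $4$ and satisfy $A\le N(a)<2A$ and $B\le N(b)<2B$, where $1\le A,B\le Y$ and
$AB\le2X$. The identity
\begin{equation*}
\gt(ab)=(-1)^{C(a,b)}\js ab\gt(a)\gt(b)
\end{equation*}
holds for coprime $a,b$ by \eqref{twist}, and otherwise both sides vanish by
\eqref{size}. The sign is constant on each piece. After we insert
$R(t)=\frac1{2\pi}\int_{\mathbb R}\widehat R(iy)t^{-iy}dy$, it remains to bound
sums $\sum_{a,b}\rho'_a\phi'_b(\frac ab)_2$ over these ranges, with coefficients
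bounded by $1$ and supported on squarefree elements. By Cauchy--Schwarz and Theorem
\ref{sieve}, each such sum is
\begin{equation*}
\ll X^\varepsilon\big(AB(A+B)\big)^{1/2}\ll X^{1/2+\varepsilon}Y^{1/2}.\qedhere
\end{equation*}
\end{proof}

\section{Dirichlet series with a coprimality condition}
Let $\psi_\beta(s,\nu;a)$ be the series \eqref{psidef} restricted to $(c,a)=1$. We
remove this restriction one prime at a time, as in \cite{HBP} and
\cite[Lemma~8.1]{DDHL}. Since we need only an inequality, there is no need to
compute the phases.

\begin{lemma}\label{coprime}
Let $\ell\ne0$, let $a$ be squarefree, and let $0\ne\nu\in\Z[i]$ be coprime to $a$.
Then $\psi_\beta(s,\nu a^2;a)$ continues holomorphically to $\sigma>1/2$, where it
satisfies
\begin{equation*}
|\psi_\beta(s,\nu a^2;a)|\le2^{\omega(a)}\sum_{bm=a}N(m)^{-1/2}
|\psi_{m\beta}(s,\nu b^2)|.
\end{equation*}
\end{lemma}

\begin{proof}
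We use induction on $\omega(a)$, for all $\nu$ and $\beta$ at once. The case $a=1$
is Corollary \ref{psicor}. Let $a=q\pi$ and put $r:=\nu q^2$, so that $\pi\nmid r$.
For $\sigma>3/2$, sort the terms of each series by the power of $\pi$ dividing $c$.
Using \eqref{twist}, \eqref{local}, and the equality $\gt(r\pi^8,c)=\gt(r,c)$ for
$\pi\nmid c$, we find that
\begin{align*}
\psi_\beta(s,r\pi^2;q)&=\psi_\beta(s,r\pi^2;a)
+\eta_1N(\pi)^{1-3s}\psi_{\pi\beta}(s,r;a),\\
\psi_{\pi\beta}(s,r;q)&=\psi_{\pi\beta}(s,r;a)
+\eta_2N(\pi)^{-s}\psi_\beta(s,r\pi^2;a).
\end{align*}
Here $\eta_1$ and $\eta_2$ have modulus $1$ and do not depend on $s$. Eliminating
$\psi_{\pi\beta}(s,r;a)$ gives
\begin{equation*}
\big(1-\eta_1\eta_2N(\pi)^{1-4s}\big)\psi_\beta(s,\nu a^2;a)
=\psi_\beta(s,\nu\pi^2q^2;q)-\eta_1N(\pi)^{1-3s}\psi_{\pi\beta}(s,\nu q^2;q).
\end{equation*}
For $\sigma>1/2$, the first factor on the left has modulus at least $1/2$, and
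$|N(\pi)^{1-3s}|\le N(\pi)^{-1/2}$. The inductive hypothesis applies to both series
on the right, and the lemma follows.
\end{proof}

\section{Average Type-I estimates}

\begin{prop}\label{type1}
For $\ell\ne0$, $X\ge2$ and $1\le A\le X$, we have
\begin{equation*}
\Sigma_{\mathrm I}(A;R)\ll_{\varepsilon,R}X^{1/2+\varepsilon}(A+|\ell|).
\end{equation*}
\end{prop}

\begin{proof}
By \eqref{size}, $W_R(ab)=0$ unless $a$ is squarefree and coprime to $b$. For
squarefree $a$, \eqref{twist} and Mellin inversion give
\begin{equation*}
\Big|\sum_bW_R(ab)\Big|=\Big|\frac{1}{2\pi i}\int_{\sigma=2}\widehat R(s)
\Big(\frac{X}{N(a)}\Big)^s\psi_{a\beta}(s,a^2;a)\,ds\Big|.
\end{equation*}
By Lemma \ref{coprime} and Corollary \ref{psicor}, the series is holomorphic and of
polynomial growth in $1/2+\varepsilon\le\sigma\le2$. We move the line to
$\sigma=1/2+\varepsilon$, apply the inequality of Lemma \ref{coprime} with $\nu=1$,
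and sum over $a=bm$. Since $ma\beta\equiv b\beta\md4$, this yields
\begin{equation*}
\Sigma_{\mathrm I}(A;R)\ll X^{1/2+2\varepsilon}\sum_{N(m)\le A}\frac1{N(m)}
\int_{\sigma=1/2+\varepsilon}|\widehat R(s)|
\sum_{N(b)\le A}\frac{|\psi_{b\beta}(s,b^2)|}{N(b)^{1/2}}\,|ds|.
\end{equation*}
Distinct primary elements have distinct squares. By Cauchy--Schwarz, positivity and
Corollary \ref{psicor}, the sum over $b$ is
\begin{equation*}
\ll(\log X)^{1/2}\Big(\sum_{\beta'\in\{1,1+\lambda^3\}}\ \sum_{N(\nu)\le A^2}
|\psi_{\beta'}(s,\nu)|^2\Big)^{1/2}\ll(\log X)^{1/2}(A+|\ell|)|s|^3.
\end{equation*}
The sum over $m$ is $O(\log X)$, and the decay of $\widehat R$ absorbs the factor
$|s|^3$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose first that $\ell\ne0$. In Lemma \ref{vaughan}, we estimate the two Type-I
sums by Proposition \ref{type1} and the Type-II sum by Proposition \ref{type2}.
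This gives
\begin{equation*}
H_\beta(X,\ell;R)\ll X^{1/2+\varepsilon}\big(X^{1/3}+|\ell|\big)
+X^{1/2+\varepsilon}\big(X^{2/3}\big)^{1/2}
\ll X^{5/6+\varepsilon}+X^{1/2+\varepsilon}|\ell|.
\end{equation*}
The case $\ell=0$ follows from Lemma \ref{zerolem} and the case $\ell=1$, applied to
the weight $\overline R$.
\end{proof}

\end{document}
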